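\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\bg}{\mathbf g}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Free and generating tuples in $\SL_2(\Z)$]{Counting free and generating tuples in $\SL_2(\Z)$: a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose $s$ matrices independently and uniformly among the matrices in $\SL_2(\Z)$ of height at most $X$. We show that there is a phase transition at $s=X/(4\log X)$. Above this value the matrices generate $\SL_2(\Z)$ with high probability, and still do so after any $\exp((\log X)^{1/4})$ of them are deleted. Below it, deleting $(\log X)^{O(1)}$ of them leaves free generators of a thin group. We also show that the whole tuple fails to be free with probability at most $sX^{-1}(\log X)^{O(1)}$, which is optimal up to the logarithmic factor. The ping pong estimates of K.~Bulinski, A.~Ostafe and I.~E.~Shparlinski apply only up to about $X^{1/2}$ matrices.
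\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}
Let $\|A\|$ be the naive height of a matrix $A$, that is, the largest absolute value of an entry, and put
\[
\cB=\SL_2(\Z;X)=\{A\in\SL_2(\Z):~\|A\|\le X\}.
\]
Let $A_1,\ldots,A_s$ be independent and uniformly distributed in $\cB$. This tuple is \emph{free} if no nontrivial reduced word in it equals $I_2$. A subgroup of $\SL_2(\Z)$ is \emph{thin} if it has infinite index.

Fuchs and Rivin~\cite{FuRi} introduced this model in order to study Sarnak's question of whether thin groups are generic. For random walks the corresponding result on freeness is due to Aoun~\cite{Aoun}. Bulinski, Ostafe and Shparlinski~\cite{BOS} repaired the argument of~\cite{FuRi} for $\SL_2(\Z)$, and proved that for fixed $s$ the tuple fails to be free with probability $X^{-1+o(1)}$. They show that every pair $(A_i,A_j)$ plays ping pong. For growing $s$ this gives the bound $s^2X^{-1+o(1)}$, which becomes trivial near $s=X^{1/2}$.

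Here we ask how many random matrices it takes for freeness and thinness to break down. We first extend the bound of~\cite{BOS} to all $s$.

\begin{thm}\label{thm:uniform}
There is an absolute constant $C$ such that for all $X\ge3$ and $s\ge1$ the matrices $A_1,\ldots,A_s$ freely generate a thin group with probability
\[
1-O\left(sX^{-1}(\log X)^C\right).
\]
\end{thm}

The set $\cB$ contains $\gg X$ matrices of order $3$, see the proof of~\cite[Corollary~1.2]{BOS}. So the probability of failure is $\gg\min\{1,s/X\}$, and Theorem~\ref{thm:uniform} is optimal up to the logarithmic factor.

Our main result locates the transition, including the constant.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for every fixed $\eps\in(0,1)$ the following hold with probability $1-o(1)$ as $X\to\infty$.
\begin{enumerate}
\item[(i)] If
\[
s\le(1-\eps)\frac{X}{4\log X},
\]
then one can delete at most $(\log X)^C$ of the matrices $A_1,\ldots,A_s$ so that the others freely generate a thin group.
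\item[(ii)] If
\[
s\ge(1+\eps)\frac{X}{4\log X},
\]
then $A_1,\ldots,A_s$ generate $\SL_2(\Z)$. They continue to do so after the deletion of any set of at most $\exp((\log X)^{1/4})$ of them.
\end{enumerate}
\end{thm}

We expect that no deletion is needed in part~(i), but we do not prove this. By Theorem~\ref{thm:uniform}, none is needed for $s\le X/(\log X)^{C+1}$. For relations which use each matrix at most once, the threshold is exact.

\begin{cor}\label{cor:linear}
The probability that $A_{i_1}^{\pm1}\cdots A_{i_k}^{\pm1}=I_2$ for some $k\ge1$, some distinct indices and some choice of signs tends to $0$ in the range of Theorem~\ref{thm:main}(i), and to $1$ in the range of Theorem~\ref{thm:main}(ii).
\end{cor}

Since $\#\cB\asymp X^2$, the transition occurs at density $1/2$ in the sense of Gromov~\cite{Gro}. This is also the density at which random \emph{quotients} of free groups collapse~\cite{Gro,Oll}; see~\cite{DJKLMS} for estimates near that density. For random \emph{subgroups} of free groups, Bassino, Nicaud and Weil~\cite{BNW} show that the analogue of pairwise ping pong holds below density $1/4$ and fails above it. These results concern word length. They do not transfer to heights, because of the unipotent elements.

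Our proof uses the foldings of Stallings~\cite{Sta}, and a first moment count over cancellation patterns in the spirit of Gromov and Ollivier. That a spectral radius should govern such a transition is also an idea from~\cite{Oll}. Products of distinct matrices are counted in Lemma~\ref{lem:products}, which produces the constant $1/4$. The main difficulty is that a relation may be arbitrarily long and may use a matrix many times. We merge letters into products of distinct matrices for as long as possible. Proposition~\ref{prop:count} then shows that each remaining letter costs a large power of $\log X$.

\subsection{Notation and conventions}
We write $U=O(V)$, $U\ll V$ or $V\gg U$ if $|U|\le cV$ for a constant $c>0$, and $U\asymp V$ if $U\ll V\ll U$. These constants are absolute, except where a subscript or the text says otherwise. The symbol $o(1)$ refers to $X\to\infty$, and $X$ is assumed to be large. We write $|v|$ for the maximum norm on $\R^2$, and put
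\[
n=\log X,\qquad c_0=96/\pi^2.
\]

\section{Preliminaries on products of matrices}

\subsection{Bases of a lattice in a square}
For a lattice $\Lambda\subset\R^2$ of covolume $1$, let $\lambda$ be the least value of $|q|$ for nonzero $q\in\Lambda$. Let $M(\Lambda,Y)$ be the number of pairs $r_1,r_2\in\Lambda$ with $\det(r_1,r_2)=1$ and $|r_1|,|r_2|\le Y$.

\begin{lem}\label{lem:bases}
We have $M(\Lambda,Y)=0$ if $\lambda Y<1/2$, and always $M(\Lambda,Y)\ll Y^2$. Moreover, $M(\Lambda,Y)/Y^2\to c_0$ as $\lambda Y\to\infty$, uniformly in $\Lambda$.
\end{lem}

\begin{proof}
By Minkowski's theorem, $\lambda\le1$. Complete a shortest vector $q$ to a basis with $\det(q^*,q)=1$. Write $r_1=aq^*+bq$ and $r_2=cq^*+dq$, so that $ad-bc=1$. Then $|a|,|c|\le2\lambda Y$, which gives the first claim.

Now let $\lambda Y\ge1/2$. There are $8\varphi(m)$ coprime pairs $(a,c)$ with $\max\{|a|,|c|\}=m$. If, say, $|a|=m$, then $b$ runs through one residue class modulo $m$, and $r_2=(cr_1+q)/a$. So the condition $|r_1|\le Y$ is necessary and the condition $|r_1|\le Y-\lambda$ is sufficient. The measure of $\{t:|mq^*+tq|\le Y\}$ is a non-increasing function of $m\ge0$. It equals $2Y/\lambda$ at $m=0$ and has integral $2Y^2$. Since $\sum_{m\le y}\varphi(m)/m=6y/\pi^2+O(\log 2y)$, partial summation gives
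\begin{equation}\label{eq:cusp}
M(\Lambda,Y)=c_0Y^2\left(1+O\left(\lambda^2+\frac{\log(4\lambda Y)}{\lambda Y}\right)\right).
\end{equation}
This proves the second claim, and reduces the third to lattices with $\lambda$ bounded below. Such lattices form a compact set.

It is known, see~\cite[Theorem~1.4]{EM} or~\cite{Mau}, that for each $g\in\SL_2(\R)$ the number of $\gamma\in\SL_2(\Z)$ with $\|\gamma g\|\le Y$ is asymptotic to $cY^2$, where $c$ does not depend on $g$. This is uniform on compact sets, since a small change of $g$ changes every $\|\gamma g\|$ by a factor close to $1$. Comparison with~\eqref{eq:cusp} gives $c=c_0$.
\end{proof}

In particular $\#\cB=(c_0+o(1))X^2$, as is known~\cite{BuSh}. We use Lemma~\ref{lem:bases} as follows. Let $v=(1,\alpha)$ with $|\alpha|\le1$, and let $t>0$. A linear map of determinant $1$ takes the parallelogram
\begin{equation}\label{eq:par}
\{q\in\R^2:~|q\cdot v|\le t,\ |q_2|\le X\}
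\end{equation}
to the square with $Y=\sqrt{Xt}$. It takes $\Z^2$ to a lattice for which $\lambda Y$ equals
\[
\mu(v,t)=\min_{q\in\Z^2\setminus\{0\}}\max\{X|q\cdot v|,\ t|q_2|\}.
\]

\subsection{Products with a given value}

\begin{lem}\label{lem:products}
Fix $\eta>0$. For all $j\ge1$ and $g\in\SL_2(\Z)$,
\[
\#\{(B_1,\ldots,B_j)\in\cB^j:~B_1\cdots B_j=g\}\ll_\eta\frac{((2+\eta)c_0Xn)^j}{\|g\|}.
\]
\end{lem}

\begin{proof}
For a function $f$ on $\R^2\setminus\{0\}$ which is invariant under scaling, put
\[
\cP f(v)=\sum_{A\in\cB}\frac{|v|}{|Av|}f(Av).
\]
If $v$ is the larger column of $g^{-1}$, then $|v|/|gv|=\|g\|$. So the number to be estimated is at most $\cP^j1(v)/\|g\|$. It therefore suffices to find $f$ with $1\le f\ll_\eta1$ and $\cP f\le(2+\eta)c_0Xnf$.

By symmetry we may take $v=(1,\alpha)$ with $|\alpha|\le1$. For $A\in\cB$ we have $1/(2X)\le|Av|\le2X$. If $|Av|\le t$, then the rows of $A$ lie in~\eqref{eq:par}, so there are $O(Xt)$ such matrices. Hence each dyadic range of $|Av|$ contributes $O(X)$ to $\cP1(v)$, and $\cP1\ll Xn$.

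Let $\delta>0$ be small. Choose $M_0$ so that $M(\Lambda,Y)\le(1+\delta)c_0Y^2$ whenever $\lambda Y\ge M_0$. Let $E$ be the set of $v$ for which some primitive $q\in\Z^2$ satisfies
\[
|q|\le X^{1-\delta},\qquad 1/2\le X|q\cdot v|/|v|\le M_0.
\]
The values $t\in[1/(2X),2X]$ with $1/2\le\mu(v,t)\le M_0$ form an interval $[t_1,t_2]$, possibly empty. Suppose that $t_2\ge X^{2\delta}t_1$, and let $q$ attain $\mu(v,t_2)$. Then $|q|\le X^{1-\delta}$ and $t_1|q_2|<1/2$. As $\mu(v,t_1)\ge1/2$, it follows that $v\in E$. So Lemma~\ref{lem:bases} and partial summation give
\begin{equation}\label{eq:P1}
\cP1(v)\le(2c_0+O(\delta))Xn\qquad(v\notin E).
\end{equation}

Next we show that for every $v$,
\begin{equation}\label{eq:PE}
\cP1_E(v)\ll\delta Xn.
\end{equation}
The matrices with $|Av|>X^{1-\delta}$ contribute $O(\delta Xn)$. Suppose that $t=|Av|\le X^{1-\delta}$, and that a primitive vector $q'$ witnesses $Av\in E$. Let $J$ be the rotation by a right angle, and write $q'=\beta JAv+\gamma Av$. Then $\beta\ll X^{1-\delta}/t$ and $\gamma\ll_\delta1/(Xt)$. Since $A^{\mathsf T}JA=J$, the primitive vector $q=A^{\mathsf T}q'$ satisfies
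\[
|q|\ll_\delta X^{1-\delta}/t,\qquad |q\cdot v|\asymp_\delta t/X.
\]
Consider two such pairs $(q,t)$ and $(\tilde q,\tilde t)$ with $t\le\tilde t\le X^{\delta/2}t$. Then $\det(q,\tilde q)\ll_\delta X^{-\delta/2}$. So $\tilde q=\pm q$, and hence $\tilde t\ll_\delta t$. Thus these values of $t$ lie in $O_\delta(1)$ dyadic ranges, and~\eqref{eq:PE} follows.

By~\eqref{eq:P1}, \eqref{eq:PE} and the bound $\cP1\ll Xn$, the function $f=1+\delta^{-1/2}1_E$ has the required properties when $\delta$ is small enough.
\end{proof}

\subsection{The action on the Farey tree}
Let $T$ be the trivalent tree dual to the Farey tessellation, with a base vertex $o$. A geodesic path $p$ in $T$ turns left or right at each interior vertex. This gives the \emph{word} of $p$, a product of the matrices
\[
L=\begin{bmatrix}1&0\\1&1\end{bmatrix},\qquad R=\begin{bmatrix}1&1\\0&1\end{bmatrix}.
\]
We write $\|p\|$ for the height of this product. It does not depend on the orientation of $p$. We recall, see~\cite{Ser}, that every $g\in\SL_2(\Z)$ is obtained from the word of $[o,go]$ by multiplying on both sides by matrices from a fixed finite set.

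For words $U$ and $V$ we have
\[
\max\{\|U\|,\|V\|\}\le\|UV\|\le2\|U\|\|V\|.
\]
If the last letter of $U$ differs from the first letter of $V$, then
\begin{equation}\label{eq:change}
\|UV\|\ge\|U\|\|V\|.
\end{equation}
Indeed, if $U$ ends with $L$ and $V$ begins with $R$, then the largest entries lie in the first column of $U$ and the first row of $V$. The other case is symmetric.

A \emph{run} is a maximal subword with all letters equal. Its height equals its length. A word $W$ has $O(\log(2\|W\|))$ runs, and there are $O(Y^2)$ words of height at most $Y$.

The \emph{size} of a nontrivial geodesic is $\ell(p)=\log(4\|p\|)$. By the above inequalities, $\ell(x,y)=\ell([x,y])$ is an invariant metric on the vertices of $T$. A geodesic is \emph{straight} if it always turns the same way, and a bi-infinite straight geodesic is a \emph{horocycle}. Each vertex lies on three horocycles. The elements which preserve a horocycle are exactly those which are unipotent up to sign.

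\section{Counting tuples with a relation}

In this section
\[
N=n^{C_1},\qquad K=\lceil n^2\rceil,
\]
where $C_1$ is a large absolute constant chosen in Proposition~\ref{prop:count}.

\subsection{Exceptional words and foldings}
Let $\bg=(g_1,\ldots,g_k)\in\SL_2(\Z)^k$. The free group $F$ on $a_1,\ldots,a_k$ acts on $T$ through $a_i\mapsto g_i$. A nontrivial word $w\in F$ is \emph{exceptional} if $\ell(x,wx)\le3\log N$ for some vertex $x$, or if $w(\bg)$ is unipotent up to sign. We allow $w(\bg)=\pm I_2$. A tuple with no exceptional word is free. It also generates a thin group, since a subgroup of finite index contains nontrivial unipotent elements.

Consider a tree $S$ with a free action of $F$ and a base vertex $\tilde o$. Let $\pi:S\to T$ be an equivariant map which takes edges onto edges and $\tilde o$ to $o$. A path in $S$ is \emph{legal} if $\pi$ is injective on it. It then has a word, a height and a size. The size of an arbitrary path is the least total size of a decomposition into legal paths. We call $S$ a \emph{model} of $\bg$ if the paths $\gamma_i=[\tilde o,a_i\tilde o]$ are legal and their translates cover $S$.

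A \emph{strip} is a horocycle together with a connected component of its preimage in $S$. A model is \emph{good} if
\begin{enumerate}
\item[(G1)] every path from a vertex $x$ to $wx$, with $w\ne1$, has size greater than $\log N$;
\item[(G2)] every strip has trivial stabiliser in $F$.
\end{enumerate}
A word $w$ has \emph{cost} at most $\Delta$ in $S$ if some path from a vertex $x$ to $wx$ is a concatenation of at most three paths lying in strips and of other paths of total size at most $\Delta$.

\begin{lem}\label{lem:fold}
If $\bg$ has no exceptional word, then the union of the translates of the paths $[o,g_io]$ in $T$ is a good model. If $\bg$ has an exceptional word, then one of the following holds.
\begin{enumerate}
\item[(a)] Some exceptional word involves at most three letters, and for each of them either $\|g_i\|\ll N^3$ or $[o,g_io]$ is straight.
\item[(b)] There is a good model in which some exceptional word has cost at most $3\log N$.
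\end{enumerate}
\end{lem}

\begin{proof}
The first statement is immediate from the definitions. For the second, we may assume that $\ell(o,g_io)>3\log N$ for all $i$, as otherwise (a) holds. Subdivide the Cayley tree of $F$ so that the edge $[1,a_i]$ maps isomorphically onto $[o,g_io]$. This gives a model $\cC$.

We use two observations about a model $S$ and a vertex $z$ of the graph $F\backslash S$.

First, suppose that (G1) fails, so that $F\backslash S$ has an essential closed path of size at most $\log N$. If it meets $z$, cut it at its visits to $z$. One of the resulting loops is essential. It has size at most $2\log N$, since at most one legal piece contributes to it twice.

Second, suppose that (G2) fails for some strip. The quotient of this strip by its stabiliser contains an embedded cycle. This cycle passes over $z$ at most three times, because only three strips pass through a vertex.

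Apply these observations to $\cC$, with $z$ the base vertex. They show that $\cC$ satisfies (G1), and that (a) holds if $\cC$ fails (G2). So we may assume that $\cC$ is good.

If $S$ is good and $\pi$ is not injective, then two edges $[v,x]$ and $[v,y]$ have the same image. By (G1), the vertices $v,x,y$ lie in distinct orbits. Identifying these edges equivariantly is therefore a Stallings fold which is a homotopy equivalence of the quotient graphs. It gives a model with fewer orbits of edges. We repeat this as long as the model is good.

If we reach a good model with $\pi$ injective, then the axis in $T$ of an exceptional word lies in this model. By (G2) it is not a horocycle. So it has a period of size at most $3\log N$, and (b) holds.

Otherwise some fold takes a good model $S$ to one which is not good. Apply the two observations to the new model, with $z$ the image of $x$ and $y$. The resulting closed path lifts to $F\backslash S$ after we insert a translate of the path $x,v,y$, or of its reverse, at those visits to $z$ where this is needed. In the first case we obtain a word $w\ne1$ and a path from some vertex $x'$ to $wx'$ of size at most $2\log N+O(1)$. In the second case we obtain a word $w\ne1$ which preserves a horocycle and has cost $O(1)$. In both cases (b) holds.
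\end{proof}

\subsection{Tuples with an irreducible word}
We call a cyclically reduced word $w\in F$ \emph{irreducible} if it involves every letter, and there are no $a,b\in\{a_1^{\pm1},\ldots,a_k^{\pm1}\}$ with $b\ne a^{\pm1}$ such that a conjugate of $w$ is a word in $b^{-1}a$ and the other $k-2$ letters.

\begin{prop}\label{prop:count}
Let $C_1$ be sufficiently large, $1\le k\le3K$ and $\Delta\ge\log N$. Then
\[
\sum_{\bg}\frac1{\|g_1\|\cdots\|g_k\|}\le n^{-k}e^{O(\Delta)}.
\]
The sum is over the tuples with $\log\|g_i\|\le n^4$ for all $i$ which have a good model in which some irreducible word has cost at most $\Delta$.
\end{prop}

\begin{proof}
For each tuple fix such a model $S$, a word $w$, and a path $p$ which witnesses its cost. We may assume that the parts of $p$ lying in strips do not backtrack. The implied constants below depend neither on $C_1$ nor on the small absolute constant $\delta$ of Step~2.

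\smallskip\noindent\emph{Step 1: blocks.}
The graph $\Sigma=F\backslash S$ has rank $k$, and all its vertices except perhaps the base vertex have degree at least $2$. Its \emph{nodes} are the base vertex, the vertices of degree at least $3$, and the ends of the parts of $p$ lying in strips. They cut $\Sigma$ into $O(k)$ \emph{arcs}. Each arc is traversed by some $\gamma_i$, so it is legal.

We regard a turn as a path between the midpoints of two edges. The first and last runs in the word of an arc are its \emph{gaps}. What lies between them, if anything, is its \emph{core}. The word of $\gamma_i$ then consists of occurrences of cores and of the remaining runs, which we call \emph{joints}. A joint is made of whole gaps and of turns at nodes. Occurrences of cores and joints together are called \emph{blocks}. Neighbouring blocks are separated by a change of letter. All blocks begin and end on a set of $O(k)$ \emph{special} edges, namely the end edges of the arcs and of the gaps.

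\smallskip\noindent\emph{Step 2: long and short blocks.}
There are $O(k)$ gaps and cores. So for some $j$ with $1\le j\ll1/\delta$, at most $\delta k$ of them have height in $(N^{\delta^{j+1}},N^{\delta^j}]$. Put $H=N^{\delta^j}$. Then $H\le N^\delta$, and by the choice of $C_1$ we may assume that $H$ exceeds any given power of $n$. A gap or core is \emph{long} if its height exceeds $H$, and \emph{short} otherwise. The product of the heights of the short ones is $H^{O(\delta k)}$.

A joint is long if it contains a long gap. By (G2), a joint passes through each gap at most once and through each node at most three times. So a short joint has height $O(kH)$.

The long blocks cut the paths $\gamma_i$ into \emph{links}, some of which may be single points. Cut each link greedily, between blocks, into \emph{full windows} of height greater than $H$ and one remaining window. Every window has height at most $H^3$.

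The components of a strip that remain after the interiors of its long gaps are removed are called \emph{clusters}. Let $\cJ$ be the graph whose vertices are the $F$-orbits of clusters and whose edges are the long joints. A joint connects the clusters which contain its ends.

We \emph{mark} the joints in a spanning forest of $\cJ$. We also mark two occurrences of each long core, or its only occurrence if there is just one. There are $O(k)$ marked blocks. Let $u$ be the number of unmarked long blocks plus the number of full windows. In all there are $O(k+u)$ long blocks and windows.

\smallskip\noindent\emph{Step 3: the axis of $w$.}
Let $\alpha$ be the axis of $w$ in the subdivided Cayley tree $\cC$, which maps onto $S$. Let $\alpha'$ be its axis in $S$. A core is \emph{exempt} if it lies on a translate of $\alpha'$. A cluster is \emph{exempt} if some translate of $\alpha'$ contains exactly one of the long gaps adjacent to it. We claim that, modulo $F$,
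\begin{equation}\label{eq:exempt}
\begin{split}
&\text{the heights of the exempt cores have product }e^{O(\Delta)},\\
&\text{there are }O(\Delta/\log H)\text{ exempt long cores and clusters.}
\end{split}
\end{equation}

Consider, modulo $w$, the strips which contain a long gap lying on $\alpha'$. Each meets $\alpha'$ in a segment, so it accounts for at most two exempt clusters. At most three of these strips contain a part of $p$ designated as lying in a strip. In each of the others choose one long gap on $\alpha'$.

The $w$-translates of $p$ cover $\alpha'$. Since the ends of the strip parts are nodes, the chosen gaps and the cores on $\alpha'$ are covered by the other parts, which consist of legal paths of total size at most $\Delta$. A legal path $p'$ meets these gaps and cores in portions separated by changes of letter. By~\eqref{eq:change} and the bound on the number of runs, these portions have total size $O(\ell(p'))$. The triangle inequality now shows that the chosen gaps and the cores on $\alpha'$ have total size $O(\Delta)$ modulo $w$. This gives~\eqref{eq:exempt}.

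By a \emph{Cayley edge} we mean an edge of $\cC$ before subdivision. The path $\alpha$ covers an edge of $S$ an odd number of times exactly when this edge lies on $\alpha'$. Hence every translate of $\alpha$ has the following properties.
\begin{enumerate}
\item[(P1)] An even number of its Cayley edges pass over a given non-exempt core in $S$.
\item[(P2)] An even number of its Cayley edges have a long joint ending in a given non-exempt cluster in $S$.
\end{enumerate}
For (P2), note that a Cayley edge has such a joint exactly when it covers just one of the long gaps adjacent to the cluster. Since $w$ involves every letter, every Cayley edge lies on a translate of $\alpha$. So a non-exempt core occurs at least twice in the $\gamma_i$, and a non-exempt cluster does not have degree $1$ in $\cJ$.

\smallskip\noindent\emph{Step 4: a lower bound for $u$.}
We show that, with an absolute constant $c>0$,
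\begin{equation}\label{eq:u}
u\ge ck-O(\Delta/\log H).
\end{equation}
We may assume that $k\ge2$. Each end of a link is either an end of a long block or one of the $2k$ ends of the $\gamma_i$, which we call \emph{corners}. We pair ends of long blocks as follows.
\begin{itemize}
\item If a non-exempt long core occurs exactly twice, then at each of its endpoints we pair the ends of the two occurrences.
\item If a non-exempt cluster has degree $2$ in $\cJ$, then we pair the two ends of joints which lie in it.
\end{itemize}
A core with $m\ge3$ occurrences has $m-2\ge m/3$ unmarked ones. The graph $\cJ$ has at most $u$ edges outside a spanning forest, and its vertices of degree $1$ are exempt. So by~\eqref{eq:exempt}, the degrees of its vertices of degree at least $3$ add up to $O(u+\Delta/\log H)$. Altogether $O(u+\Delta/\log H)$ ends of long blocks remain unpaired.

The pairings join the links into disjoint chains. A chain which starts at a corner stops at another corner or at an unpaired end. So at least $k-O(u+\Delta/\log H)$ chains join two corners.

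Lift such a chain to $\cC$, so that paired ends lie over the same core or cluster of $S$. Say that it starts at the vertex $1$ on the Cayley edge $[1,a]$, and stops at a vertex $h\in F$ on the Cayley edge $[h,hb]$. Here $a\ne b$, as the corners are distinct. By (P1) and (P2), a translate of $\alpha$ contains either all the Cayley edges met by the chain or none of them.

Suppose that $h=1$. Then in the cyclic words $w^{\pm1}$ every $a$ is preceded by $b^{-1}$, and every $b$ is preceded by $a^{-1}$. If $b=a^{-1}$, then $w$ is a power of $a$. Otherwise a conjugate of $w$ is a word in $b^{-1}a$ and the other letters. Both are impossible, since $w$ is irreducible and $k\ge2$.

Thus $h\ne1$. The links of the chain, connected by paths inside clusters, form a path in $S$ from $\tilde o$ to $h\tilde o$. By (G1) its size exceeds $\log N$.

On the other hand, all the links together have size $O((k+u)\log H)$. Each cluster is used at most once modulo $F$, and the paths in clusters consist of short gaps and turns at nodes. So they have total size $O(k\log H)$. Therefore
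\[
\bigl(k-O(u+\Delta/\log H)\bigr)\log N\ll(k+u)\log H\le\delta(k+u)\log N.
\]
For small $\delta$ this gives~\eqref{eq:u}, with $c$ independent of $\delta$.

\smallskip\noindent\emph{Step 5: summation.}
Fix $H$ and $u$. We record the following data.
\begin{enumerate}
\item The graph of nodes and arcs, the directions in $T$ of the arcs at each node up to rotation, and for each arc the letters of its gaps, whether it has a core, and which of these are long. There are $n^{O(k)}$ possibilities.
\item The words of the short gaps and cores. There are $n^{O(k)}H^{O(\delta k)}$ possibilities.
\item For each $\gamma_i$, its first edge and its sequence of windows and long blocks. For each of them we give its type, its first and last directed special edges, whether it is marked, and its letter if it is a joint. There are $n^{O(k+u)}$ possibilities.
\item The words of the long cores and the lengths of the marked joints.
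\end{enumerate}

The data (1)--(3) determine the routes of the $\gamma_i$ through the arcs. Indeed, two different windows with the same end edges would form an essential closed path of size at most $6\log H+O(1)<\log N$, contrary to (G1). Two different joints with the same end edges and the same letter would contradict (G2).

The data also determine the lengths of all joints. To see this, measure positions in a strip along its horocycle. Relative positions inside a cluster are known from (1) and (2). The marked joints give the relative positions of the clusters in each component of $\cJ$. The length of a joint is the distance between the positions of its ends. So the data determine the words of the $\gamma_i$, and hence determine $\bg$ up to $e^{O(k)}$ choices.

By~\eqref{eq:change}, the product $\prod_i\|g_i\|^{-1}$ is at most $e^{O(k)}H^{-u}$ times the product of the reciprocal heights of the marked blocks. A long core which is marked only once is exempt. By~\eqref{eq:exempt} we may count all such cores twice, at the expense of a factor $e^{O(\Delta)}$. The sum over the data (4) then costs
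\[
\sum_{\log\|W\|\ll n^4}\|W\|^{-2}\ll n^4
\qquad\text{and}\qquad
\sum_{\log m\ll n^4}m^{-1}\ll n^4
\]
for each long core and for each marked joint, respectively.

So the tuples with given $H$ and $u$ contribute at most
\[
n^{O(k+u)}H^{O(\delta k)-u}e^{O(\Delta)}.
\]
We first choose $\delta$ small in terms of $c$, and then $C_1$ large. Summing over the $u$ allowed by~\eqref{eq:u} gives $n^{O(k)}H^{-ck/4}e^{O(\Delta)}$. There are boundedly many values of $H$, and the result follows.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:uniform} and~\ref{thm:main}(i)}
Let $s\le(1-\eps)X/(4n)$, and put
\[
\theta=(4+\eps)sn/X\le1-\eps/2.
\]
In this subsection implied constants may depend on $\eps$, except those in exponents.

A \emph{monomial} of length $j$ is an expression $A_{i_1}^{\pm1}\cdots A_{i_j}^{\pm1}$ with distinct indices. The set $\cB$ is closed under inversion. So by Lemma~\ref{lem:products}, the expected number of $k$-tuples of monomials with disjoint index sets, lengths $j_1,\ldots,j_k$ and values $g_1,\ldots,g_k$ is at most
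\begin{equation}\label{eq:mono}
\prod_{i=1}^k\frac{C_\eps\theta^{j_i}}{\|g_i\|},
\end{equation}
where $C_\eps$ depends only on $\eps$. The value $g$ of a monomial of length at most $3K$ satisfies $\log\|g\|\le n^4$.

Call a set $J$ of indices \emph{critical} if $(A_i)_{i\in J}$ has an exceptional word but no proper subtuple has one.

\begin{lem}\label{lem:small}
The expected number of critical sets with $\#J\le3K$ is $O(\theta N^{O(1)})$.
\end{lem}

\begin{proof}
Given such a set $J$, consider the tuples of monomials with disjoint index sets inside $J$ whose values have an exceptional word. Choose one with the least number $k$ of entries. Its index sets cover $J$, because $J$ is critical. By the minimality of $k$, every cyclically reduced exceptional word for this tuple is irreducible.

Apply Lemma~\ref{lem:fold} to the tuple of values. In case~(a) we have $k\le3$, and the sum of $\prod_i\|g_i\|^{-1}$ over all possible values is $N^{O(1)}$. In case~(b) we apply Proposition~\ref{prop:count} with $\Delta=3\log N$. Summing~\eqref{eq:mono} over all lengths, we find that the expected number of critical sets is
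\[
\ll\theta N^{O(1)}+N^{O(1)}\sum_{k\ge1}\left(\frac{C_\eps\theta}{(1-\theta)n}\right)^k\ll\theta N^{O(1)}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:large}
The probability that there is a critical set with $\#J>3K$ is $O(\theta)$.
\end{lem}

\begin{proof}
Let $J$ be such a set, and let $w_0$ be a cyclically reduced exceptional word for it. Then $w_0$ involves every index in $J$. If it acts on $T$ with finite order, replace it by $w_0^6$, which acts trivially.

The axis of $w_0$ in the subdivided Cayley tree maps to a path in $T$. This path covers the axis of $w_0$ in $T$, if there is one. So we can choose one period $\beta$ of this path such that the geodesic $\gamma$ between its ends is a point, is straight, or has size at most $3\log N$.

Call a subpath of $\beta$ \emph{admissible} if its ends coincide or both lie on $\gamma$. Its \emph{support} is the set of indices of the letters which it meets. Since $T$ is a tree, an admissible subpath with more than one edge either is a concatenation of two shorter admissible subpaths, or stays admissible when its first and last edges are removed. Hence a shortest admissible subpath whose support has more than $K$ elements has support of at most $2K$ elements.

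Extend this subpath to whole letters, and append one letter of $J$ outside its support. We obtain a cyclically reduced word $w$ whose support $I$ satisfies $K<\#I\le3K$. Moreover, $[o,wo]$ is a concatenation of at most one straight path and of paths of total size at most $4n$. As $I\ne J$, the tuple $(A_i)_{i\in I}$ has no exceptional word. So $w$ has an axis in $T$, and $[o,wo]$ contains a period of it.

Now choose as few monomials as possible, with disjoint index sets inside $I$, such that a conjugate of $w$ is a word in them. Their index sets cover $I$, and the cyclic reduction of this word is irreducible. By the first part of Lemma~\ref{lem:fold}, their values have a good model inside $T$. It contains the axis of the word, which therefore has cost at most $4n$.

The total length of these monomials exceeds $K$. So by~\eqref{eq:mono} and Proposition~\ref{prop:count}, the probability in question is at most
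\[
\theta^{K/2}X^{O(1)}\sum_{k\ge1}\left(\frac{C_\eps\sqrt\theta}{(1-\sqrt\theta)n}\right)^k\ll\theta.\qedhere
\]
\end{proof}

Every tuple with an exceptional word contains a critical set. So Lemmas~\ref{lem:small} and~\ref{lem:large} with $\eps=1/2$ prove Theorem~\ref{thm:uniform} for $s\le X/(8n)$. For larger $s$ that theorem is trivial.

For Theorem~\ref{thm:main}(i), note that $\theta^{K/2}X^{O(1)}=o(1)$. So the proof of Lemma~\ref{lem:large} shows that with probability $1-o(1)$ every critical set has at most $3K$ elements. By Lemma~\ref{lem:small} and Markov's inequality, with probability $1-o(1)$ there are at most $n^{O(1)}$ of them. Deleting one index from each leaves a tuple with no exceptional word. This completes the proof.

\section{Counting products equal to a generator}

In this section we fix $\eps\in(0,1)$, a small $\delta>0$ and a large integer $D$, both depending on $\eps$. Implied constants may depend on these. Put
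\[
k=\lfloor n^{1/3}\rfloor,\qquad Z=e^{\sqrt n},\qquad \cI=[3n/4,Dn].
\]
Then $Z^{O(k)}=X^{o(1)}$, while $Z$ is larger than any fixed power of $e^k$. We also fix $x\in\SL_2(\Z)$ with $\|x\|=1$.

\subsection{Typical matrices}
Call $g\in\SL_2(\Z)$ \emph{typical} if $|q||gq|>\|g\|/Z$ for all nonzero $q\in\Z^2$.

\begin{lem}\label{lem:typical}
\begin{enumerate}
\item[(i)] For $Y\ge2$ there are $O(Z^{-1}Y^2\log Y)$ atypical matrices of height at most $Y$.
\item[(ii)] If $g$ is typical, then the runs of $[o,go]$ have length $O(Z)$.
\item[(iii)] Let $g$ be typical with $t=\log\|g\|\in\cI$. Let $t'\in\cI$ satisfy $|t'-t|\le(1-2\delta)n$. Then, uniformly,
\[
\#\{B\in\cB:~\|gB\|\le e^{t'}\}=(c_0+o(1))Xe^{t'-t}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For primitive $q,q'$ with $|q||q'|\le Y/Z$, there are $O(Y/(|q||q'|))$ matrices of height at most $Y$ with $gq=q'$. Summing over $q$ and $q'$ gives~(i).

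For~(ii), let the word of $g$ be $UWV$, where $W$ is a run of length $m$. Take a basis vector fixed by $W$ and pull it back by $V$. By~\eqref{eq:change} this gives a vector $q$ with $|q||gq|\ll\|U\|\|V\|\ll\|g\|/m$.

For~(iii), put $Y=e^{t'}$. By symmetry we may assume that the first row of $g$ is $\|g\|v$, where $v=(1,\alpha)$ and $|\alpha|\le1$. Then for every vector $q$,
\[
|gq|=\|g\||q\cdot v|+O(|q_2|/\|g\|),\qquad |q|=|q_2|+O(|q\cdot v|).
\]
We have $X/\|g\|=o(Y)$ and $Y/\|g\|=o(X)$. So, up to dilation by $1+o(1)$, the conditions on $B$ say that its columns lie in the parallelogram~\eqref{eq:par} with $Y/\|g\|$ in place of $t$. If $\mu(v,Y/\|g\|)\le n$, then some $q\ne0$ satisfies
\[
|q||gq|\ll\frac{n\|g\|}{Y}\left(\frac{n\|g\|}{X}+\frac nY\right)\ll n^2X^{-2\delta}\|g\|.
\]
This is impossible for typical $g$, so Lemma~\ref{lem:bases} applies.
\end{proof}

\subsection{Cancellation in a product}\label{sec:cancel}
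Let $B_1,\ldots,B_k\in\cB$ be typical with $B_1\cdots B_k=x$, and write $x_j=B_1\cdots B_j$. The \emph{sides} $[x_{j-1}o,x_jo]$, together with $[xo,o]$, form a closed path in $T$.

Reduce this path by cancellation. Each side in turn cancels some whole segments left by its predecessors, and part of at most one more. So the sides are cut into $O(k)$ segments, which are matched in non-crossing pairs of mutually reverse segments. The same holds if we start by making any admissible cancellation at each junction between two sides.

All runs have length $O(Z)$. Moving a cut to the nearest change of letter and using~\eqref{eq:change}, we see that one cut changes the total size by $O(\log Z)$. Hence the sizes of the segments on the $j$th side add up to $\log\|B_j\|$, with a total error $o(n)$ over all $j$.

Up to $X^{o(1)}$ choices, the tuple is determined by the words of one segment from each pair. For $y\ll kn$, a list of $O(k)$ words of total size at most $y$ can be chosen in at most $e^{2y}X^{o(1)}$ ways. The pairs have total size at most $kn/2+o(n)$, so this argument gives the bound $X^{k+o(1)}$ for the number of tuples. We use refinements of this count twice below.

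\subsection{A large family of products}
We call $B_i^{\pm1}B_j^{\pm1}$ a \emph{consecutive pair} if it is formally one of $B_1B_2,\ldots,B_{k-1}B_k,B_kB_1$, or the inverse of one of these.

\begin{lem}\label{lem:family}
There is a set $\cW\subseteq\cB^k$ with
\[
\#\cW\ge\bigl((1-\eps/3)\,2c_0Xn\bigr)^k
\]
whose elements have the following properties.
\begin{enumerate}
\item[(W1)] All $B_i$ are typical, and $B_1\cdots B_k=x$.
\item[(W2)] We have $\|B_i\cdots B_j\|\ge X^{\delta/2}$ whenever $i\le j$ and $(i,j)\ne(1,k)$.
\item[(W3)] We have $\|B_jB_{j+1}\|\le X^{2-\delta}$ for $1\le j<k$. Every product $B_i^{\pm1}B_j^{\pm1}$ with $i\ne j$ which is not a consecutive pair has height greater than $X^{2-\delta}$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose $B_1,B_2,\ldots$ in turn, starting with $X/2\le\|B_1\|\le X$. We require that $t_j=\log\|x_j\|\in\cI$, that $|t_{j+1}-t_j|\le\tau=(1-2\delta)n$, and that $\|x_i^{-1}x_j\|\ge X^{\delta/2}$ for $i<j$.

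Let $\psi$ be the positive half-period of a sine wave on $\cI$, extended by zero. For $t\in\cI$, the mean of $\psi$ over $[t-\tau,t+\tau]$ is at least $(1-O(D^{-2}))\psi(t)$, with an absolute implied constant. It is also bounded below by a positive constant. Let $M_j$ be the sum of $\psi(t_j)/\|x_j\|$ over all allowed choices of $B_1,\ldots,B_j$. Then $M_1\gg X$.

If $x_j$ is typical, then Lemma~\ref{lem:typical}(iii) shows that the sum of $1/\|x_jB\|$ over the $B$ with $\log\|x_jB\|$ in an allowed interval of length $y\le1$ is
\begin{equation}\label{eq:step}
(c_0y+o(1))X/\|x_j\|.
\end{equation}
The condition on $x_i^{-1}x_{j+1}$ excludes $O(kX^\delta)$ matrices $B$. Each contributes at most $X^{1-2\delta}/\|x_j\|$, which is negligible. By Lemmas~\ref{lem:products} and~\ref{lem:typical}(i), the atypical values of $x_j$ contribute $O((3c_0Xn)^jn^2/Z)$ to $M_j$. So for suitable $\delta$ and $D$,
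\[
M_{j+1}\ge(1-\eps/5)\,2c_0Xn\left(M_j-O\bigl((3c_0Xn)^jn^2/Z\bigr)\right).
\]
By induction, $M_j\gg n^{-1}((1-\eps/4)2c_0Xn)^j$ for $j\le k$.

We use this for $j=k-1-2D$. In each of the next $2D$ steps we confine $t_j$ to an interval of length $1$, moving in equal steps to $[n-2,n-1]$. By~\eqref{eq:step}, each of these steps multiplies the sum of $1/\|x_j\|$ by $\gg X$. Atypical values are negligible as before. Finally $B_k=x_{k-1}^{-1}x$ lies in $\cB$. We have found at least
\begin{equation}\label{eq:many}
n^{-O(1)}\bigl((1-\eps/4)\,2c_0Xn\bigr)^k
\end{equation}
tuples with product $x$ which satisfy (W2).

The hyperbolic distance from $i$ to $gi$ is $2\log\|g\|+O(1)$. So the four point inequality in the hyperbolic plane gives
\[
\|x_j\|\|B_jB_{j+1}\|\ll\|x_{j-1}\|\|B_{j+1}\|+\|x_{j+1}\|\|B_j\|.
\]
Hence $\|B_jB_{j+1}\|\ll X^{2-2\delta}$, which gives the first part of (W3).

If $B_i$ is given, then the other entries satisfy
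\[
B_{i+1}\cdots B_kx^{-1}B_1\cdots B_{i-1}=B_i^{-1}.
\]
Absorb $x^{-1}$ into a neighbouring factor, and apply Lemma~\ref{lem:products} with $2X$ in place of $X$. With Lemma~\ref{lem:typical}(i), this shows that at most $e^{O(k)}(Xn)^k/Z$ tuples have an atypical entry. We discard them.

It remains to discard the tuples which violate the second part of (W3). By Section~\ref{sec:cancel}, at most $X^{k-\delta/10+o(1)}$ tuples have an entry of height less than $X^{1-\delta/10}$. For the other tuples, an inequality $\|B_i^{\pm1}B_j^{\pm1}\|\le X^{2-\delta}$ means that the relevant ends of the two sides carry the same word, over a segment of height at least $X^{\delta/3}$.

We begin the cancellation with a pair of segments of height $X^{\delta/3+o(1)}$ at each junction between $B_j$ and $B_{j+1}$, $1\le j<k$. Suppose that a non-consecutive pair also has height at most $X^{2-\delta}$. Then the word of one of these $k-1$ pairs of segments, apart from a part of height $X^{o(1)}$, reappears at the end of a side at a different junction. So it is determined by the words of the other pairs. Such tuples number at most $X^{k-2\delta/3+o(1)}$.

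All the discarded sets are negligible compared with~\eqref{eq:many}, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
We may assume that $s=\lceil(1+\eps)X/(4n)\rceil$. Call a set $I$ of $k$ indices \emph{successful} if the matrices $A_i$, $i\in I$, can be ordered and given exponents $\pm1$ so as to form a tuple in $\cW$. Let $\xi$ be the number of successful sets.

By (W3), two such arrangements of one set differ by a rotation and possibly an inversion of the whole word. So there are at most $2k$ of them, and
\[
\mathbb E\xi\ge\frac{2^ks(s-1)\cdots(s-k+1)}{2k}\cdot\frac{\#\cW}{(\#\cB)^k}\ge(1+\eps/4)^k.
\]
By Lemma~\ref{lem:products}, the expected number of arrangements is at most $X^{o(1)}$.

We now bound the expected number of pairs of distinct successful sets $I,I'$ which intersect. Condition on the matrices indexed by $I$. In an arrangement of $I'$, call an entry \emph{old} if its index lies in $I$, and \emph{new} otherwise. Let $f$ be the number of new entries, so that $1\le f<k$. The old entries and their positions can be chosen in $X^{o(1)}$ ways.

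Apply Section~\ref{sec:cancel} to this arrangement, giving the side $[xo,o]$ the same type as the $k$th side. Let $y_1$ be the total size of the pairs of two new segments, and let $y_2$ be the total size of the pairs of one new and one old segment. Here each pair is counted once. Then
\[
2y_1+y_2\le fn+o(n).
\]

We claim that $y_2\ge\delta n/2-o(n)$. Group the sides into maximal cyclic intervals of the same type, so that the types alternate. Some interval has no segment paired with a different interval of its own type. Indeed, if there are such pairings, take one which encloses as few intervals as possible. Since the pairing is non-crossing, any enclosed interval has the required property. After internal cancellation, that interval consists only of segments counted in $y_2$. So the distance between its ends is at most $y_2$. The claim follows from (W2), applied to this interval or to its complement.

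An old side has $O(Zn)$ edges, so the old sides can be cut into segments in $X^{o(1)}$ ways. Up to $X^{o(1)}$ further choices, the new entries are then determined by the words of the pairs counted in $y_1$. So there are at most $X^{f-\delta/2+o(1)}$ possibilities for them. Each of these is realised by at most $(2s/\#\cB)^f\le X^{-f}$ choices of indices and signs on average. Hence the expected number of intersecting pairs is at most
\[
X^{-\delta/2+o(1)}=o(1).
\]

Disjoint sets are successful independently, so $\operatorname{Var}\xi\le\mathbb E\xi+o(1)$. Therefore, with probability $1-o(1)$, the successful sets are pairwise disjoint and
\[
\xi\ge\tfrac12(1+\eps/4)^k>\exp(n^{1/4}).
\]
In that case a successful set survives the deletion of any $\exp(n^{1/4})$ matrices, and so $x$ lies in the group generated by the remaining ones. Taking $x=L$ and $x=R$, which generate $\SL_2(\Z)$, completes the proof.

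\subsection{Proof of Corollary~\ref{cor:linear}}
Above the threshold, apply the preceding argument with $x=I_2$. Below it, condition on the last factor $A$ of a monomial of length $j$. By~\eqref{eq:mono}, the expected number of monomials equal to $I_2$ is
\[
\ll_\eps\frac{s}{\#\cB}\sum_{A\in\cB}\frac1{\|A\|}\sum_{j\ge1}\theta^{j-1}\ll_\eps\frac sX=o(1).
\]

\section{Comments}

\subsection{The constant $1/4$}
Let $\rho$ be the spectral radius, in the sense of Kesten~\cite{Kes}, of the random walk on $\SL_2(\Z)$ with steps uniformly distributed in $\cB$. Lemma~\ref{lem:products} bounds its return probabilities from above, and Lemma~\ref{lem:family} with $x=I_2$ bounds one of them from below. Together they give
\[
\rho=(2+o(1))\frac{\log X}{X}.
\]
So the transition in Theorem~\ref{thm:main} occurs when $2s\rho=1$.

\subsection{The number of free tuples below the threshold}
Let $s\le(1-\eps)X/(4\log X)$ and $d=\lceil(\log X)^C\rceil$. Apply Theorem~\ref{thm:main}(i), with $\eps/2$, to $s+d$ matrices. With probability at least $1/2$, one of the $\binom{s+d}{d}$ subtuples of length $s$ is free. So throughout this range the number of free $s$-tuples in $\cB^s$ is at least
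\[
(\#\cB)^s\exp\left(-(\log X)^{C+2}\right).
\]

\subsection{The deleted matrices}
The deletions in Theorem~\ref{thm:main}(i) ensure that the group has no nontrivial elements which are unipotent or conjugate to a matrix of height at most a fixed power of $\log X$. Proposition~\ref{prop:count} needs this, because it loses a fixed power of $\log X$ for each letter and has to recover it from (G1).

Near the threshold such small elements should occur, but we see no reason for them to create relations. We conjecture that for $s\le(1-\eps)X/(4\log X)$ the whole tuple freely generates a thin group with probability $1-o(1)$. This remains open in the range
\[
X/(\log X)^{O(1)}\le s\le(1-\eps)X/(4\log X).
\]

\end{document}
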